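\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\Mb}{M_{\rm b}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\B}{{\cal B}}

\begin{document}

\title{A composite impurity in an ideal atomic Fermi gas can be lighter than its constituents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective mass $\Mb^*$ of a cluster made of one impurity and several gas atoms in a 3D ideal Fermi gas, at zero temperature and for a wide Feshbach resonance. Lan and Lobo showed that $\Mb^*$ is at least the impurity mass, and conjectured that it is at least the bare mass $\Mb$ of the cluster. We find that the conjecture fails in the groundstate. Near the mass ratios at which the trimer, tetramer and pentamer first bind, the mass shift is of first order in $k_Fa$ instead of second, and we obtain it in closed form. The longitudinal trimeron, the transverse tetrameron and the nondegenerate pentameron are lighter than their constituents. For all three clusters the inverse mass averaged over polarisations exceeds $1/\Mb$. The derivation is a low-energy expansion with the known few-body spectrum as input, and we support it with two proofs. The first controls any number of particle-hole pairs in the low-energy Hamiltonian, in the thermodynamic limit. The second derives the same masses directly from the zero-range Hamiltonian within the trimer ansatz.
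\end{abstract}

\maketitle

\section{Introduction}

Does a Fermi sea always add to the inertia of an object moving through it? For a structureless impurity dressed into a polaron \cite{Chevy,LRGS} the answer, in the groundstate, is yes. With stronger attraction the impurity binds one or more gas atoms and the quasiparticle becomes a dressed cluster \cite{PS,CGL,MPH}. The bound atoms are identical to those of the sea, so the exclusion principle now acts on the inside of the moving object. We will see that this can make it lighter.

We consider spinless fermions $\hat a$ of mass $m$ and Fermi momentum $k_F$, and one impurity $\hat d$ of mass $M$. With $\hbar=1$ and $\epsilon_\bk=k^2/2m$, the wide resonance Hamiltonian in a periodic box of volume $V$ is
\begin{equation}
\hat H=\sum_\bk\Big(\epsilon_\bk\hat a^\dagger_\bk\hat a_\bk+\frac{k^2}{2M}\hat d^\dagger_\bk\hat d_\bk\Big)+\frac{g_0}{V}\sum_{\bk,\bk',\bq}\hat a^\dagger_{\bk+\bq}\hat d^\dagger_{\bk'-\bq}\hat d_{\bk'}\hat a_\bk,
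\qquad
\frac1{g_0}=\frac{m_r}{2\pi a}-\frac1V\sum_{k<k_c}\frac{2m_r}{k^2}.
\label{H}
\end{equation}
Here $m_r=mM/(m+M)$, the scattering length $a$ is positive and $k_c\to\infty$. A cluster of the impurity and $n$ gas atoms has the bare mass $\Mb=M+nm$. Extending the terminology of Lan and Lobo \cite{LanLobo}, we call the dressed states with $n=1,2,3,4$ the {\em dimeron}, {\em trimeron}, {\em tetrameron} and {\em pentameron}. By boosting the impurity coordinate in the groundstate wave function, those authors obtained $\Mb^*\ge M$. They conjectured the stronger bound
\begin{equation}
\Mb^*\ge \Mb .
\label{conj}
\end{equation}

Variational calculations for the dimeron agree with Eq.~(\ref{conj}) \cite{CGL,TC12}, and we know of no earlier counterexample for a 3D groundstate. The trimeron was studied in \cite{MPH}, but only at zero momentum. Levinsen and Petrov \cite{LP} pointed out that the atom-dimer $p$-wave resonance below the trimer threshold affects the mass of a dimer in a Fermi sea, and anisotropic polaron masses near a $p$-wave Feshbach resonance were found in \cite{pwave}. Polarons lighter than the bare impurity have recently been reported, but at large momentum, where they are no longer the groundstate \cite{moving}. In 1D the exact mass for $M=m$ approaches $2m$ from below \cite{McGuire}, although there the polaron and dimeron are not separate branches.

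Our main result is Eq.~(\ref{main}) below. It gives the trimeron, tetrameron and pentameron masses near their binding thresholds, and it contradicts Eq.~(\ref{conj}). For the full Hamiltonian (\ref{H}) it is a controlled low-energy expansion of the usual kind, which relies on few-body input and on power counting. The two statements set in italics are proved mathematically. We will not settle whether Eq.~(\ref{conj}) holds for the dimeron at $k_Fa\sim1$.

\section{Groundstate}

Which clusters are available? In terms of angular momentum and parity $L^\Pi$, the known vacuum groundstates are: i) the $0^+$ dimer; ii) the $1^-$ trimer, for $m/M>8.173$ \cite{KM}; iii) the $1^+$ tetramer, for $m/M>8.862$ \cite{Blume,BP}; iv) the $0^-$ pentamer, for $m/M>9.672$ \cite{BP}. These thresholds lie well below the lowest known Efimov threshold, $13.279$ \cite{BP}. We take this spectrum as input, together with the absence of any larger bound or resonant cluster at each threshold. For the pentamer, which closes the $p$ shell, this means that there is no hexamer at $m/M=9.672$. To our knowledge none has been found.

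Just above its threshold, each cluster is an atom weakly bound to the preceding cluster, which we call the {\em core}. We write
\begin{equation}
\Mc=\Mb-m,\qquad \alpha=\frac{m}{\Mb},\qquad \bar m=\frac{m\Mc}{\Mb},
\end{equation}
and denote the atom-core binding energy by $\kappa^2/2\bar m$. It vanishes continuously at the threshold. We can therefore lower the density and approach the threshold together:
\begin{equation}
k_Fa\to0\quad\mbox{at fixed}\quad x\equiv\frac{k_F^2}{k_F^2+\kappa^2},\qquad 0<x<1 .
\label{limit}
\end{equation}
Releasing the outer atom into the sea costs $\kappa^2/2\bar m+\epsilon_F>0$, where $\epsilon_F=k_F^2/2m$, so the dressed cluster is the groundstate in this limit.

\subsection{Choice of low-energy Hamiltonian}

At momenta much smaller than $1/a$ the only degrees of freedom are the gas atoms, the core and the cluster. We order their couplings by dimension, as is standard for $p$-wave resonances \cite{Halo,GR}. Each field counts $3/2$ powers of momentum and the kinetic energy density counts $5$. Since $a$ is the only microscopic length, a term of dimension $d$ has relative size $(k_Fa)^{d-5}$. The binding energy is the one term that we have tuned to be smaller than this. Rotational, parity and Galilean invariance leave the following interactions:
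\begin{enumerate}
\item Conversion of the cluster into core plus atom. Cluster and core have opposite parity, so the vertex needs a gradient. It has $d=11/2$ and enters the energy at order $k_Fa$.
\item Contact scattering of an atom by the cluster or by the core, with $d=6$. This is also of order $k_Fa$.
\item Terms with more gradients or more fields. Those which convert the cluster have $d\ge15/2$ and the others have $d\ge8$. They enter the energy at order $(k_Fa)^3$, and we drop them.
\end{enumerate}

We treat cluster and core as internal states of one particle with momentum $\hat\bK$, and measure the grand canonical energy from that of a cluster at rest on the Fermi sea $|FS\rangle$. Then
\begin{equation}
\hat H_{\rm eff}=\hat H_0+\lambda\big(\hat W[\phi]+\hat W[\phi]^\dagger\big)+\lambda^2\hat U,
\label{Heff}
\end{equation}
with
\begin{equation}
\hat H_0=\sum_\bk\omega_\bk\hat n_\bk+
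\begin{cases}\hat K^2/2\Mb&\mbox{(cluster)},\\
\hat K^2/2\Mc+\kappa^2/2\bar m+\epsilon_F&\mbox{(core)}.\end{cases}
\end{equation}
Here $\omega_\bk=|\epsilon_\bk-\epsilon_F|$, and $\hat n_\bk$ counts particles above and holes below the Fermi surface. The conversion and atom-cluster scattering operators have the forms
\begin{align}
\hat W[\phi]&=\frac1{\sqrt V}\sum_{\bK,\bk}\phi(\bk-\alpha\bK)\,\hat a^\dagger_\bk\,|\bK-\bk\rangle\langle\bK|,\\
\hat Y[y]&=\frac1V\sum_{\bK,\bk,\bk'}y(\bk-\alpha\bK,\bk'-\alpha\bK)\,\hat a^\dagger_\bk\hat a_{\bk'}\,|\bK+\bk'-\bk\rangle\langle\bK| .
\end{align}
The matrix $\phi(\bp)$ maps cluster states to core states, and $\bp=\bk-\alpha\bK$ is the atom-core relative momentum. Symmetry fixes its form. Acting on a trimer or tetramer of polarisation $\be$ it gives $\sqrt3\,\bp\cdot\be$ or $\sqrt{3/2}\,\bp\times\be$, and acting on the pentamer it gives the vector $\bp$. In each case the angular average of $G(\bp)\equiv\phi^\dagger\phi$ is $p^2$ times the identity.

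The contact term $\hat U$ does not mix cluster and core. On the cluster it is $\hat Y[u]$, with a scalar forward amplitude $u(\bp,\bp)=u_0$, and it has the analogous form on the core. We multiply the vertices by smooth, rotationally invariant cutoffs of compact support, which leave $\phi(\bp)$ and $u(\bp,\bp)$ unchanged for $p\le2k_F$. The cutoffs will drop out of the mass.

It is convenient to trade $\lambda$ for a length $\ell$:
\begin{equation}
\lambda^2=\pi\ell/\bar m^2 .
\end{equation}
To leading order, the resonant atom-core phase shift is then given by $p^3\cot\delta=-(\kappa^2+p^2)/\ell$. The vacuum bound state has the atom-core amplitude $-2\bar m\lambda\phi/(\kappa^2+p^2)$, so the momentum distribution of its outer atom is
\begin{equation}
\rho(\bp)=\frac{\ell}{2\pi^2}\,\frac{\langle G(\bp)\rangle}{(\kappa^2+p^2)^2},
\label{tail}
\end{equation}
where the average is over the internal state. Thus $\ell/a$ is a pure number belonging to the vacuum problem, and the expansion parameter is $k_F\ell$.

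\subsection{Could the coupling vanish?}

It cannot, because the few-body amplitudes have no nodes besides those imposed by symmetry. Take units $a=2m_r=1$ and let $\theta=m/(m+M)$. The Skorniakov--Ter-Martirosian (STM) amplitude $F_n(\bp_1,\dots,\bp_{n-1})$ of the cluster obeys \cite{BP}
\begin{equation}
t\,F_n+\sum_{i=1}^{n-1}\int d^3p_n\,\frac{F_n|_{\bp_i\to\bp_n}}{D}=0,\qquad
D=\sum_{i=1}^np_i^2+2\theta\sum_{i<j}\bp_i\cdot\bp_j-E,
\label{STM}
\end{equation}
where $t$ is proportional to the inverse two-body T-matrix. In the groundstate, $F_n$ is a positive function of the scalar products of the momenta, multiplied by $\chi_2=\be\cdot\bp_1$, $\chi_3=\be\cdot(\bp_1\times\bp_2)$ or $\chi_4=\bp_1\cdot(\bp_2\times\bp_3)$ \cite{BP}.

Regard $\bp=\bp_{n-1}$ as the momentum of the outer atom. All the terms of Eq.~(\ref{STM}) except the last, $i=n-1$, make up the STM operator of the core. Its inverse has a pole $\propto(\kappa^2+p^2)^{-1}$, so the vertex is proportional to the overlap of $F_{n-1}$ with the last term.

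Now $\chi_n(\bp_1,\dots,\bp_{n-2},\bp_n)$ is linear in the part of $\bp_n$ perpendicular to the other arguments. The last term therefore vanishes at $\bp=0$, and to first order it equals $-2\theta\int d^3p_n(\bp\cdot\bp_n)F_n/D^2$. This is $\chi_n(\bp_1,\dots,\bp_{n-2},\bp)$ times a negative function, which settles the case $n=2$. For $n=3$ and $4$ this $\chi_n$ is the core's own factor $\chi_{n-1}$, with polarisation $\bp\times\be$ and $\bp$ respectively. The overlap is then the integral of a function of one sign. Hence $\ell>0$ for all three clusters.

\section{Excited states}

We now give the quasiparticle a momentum $\bP$ along $z$. The angular momentum $h$ along this axis is conserved, so the trimeron and tetrameron have a longitudinal branch ($h=0$) and two transverse ones ($h=\pm1$). The pentameron has a single branch. As in \cite{LanLobo}, the mass is defined by the real part of the quasiparticle energy, $E_h(P)=E_h(0)+P^2/2\Mb^*+\dots$ The boost used there conserves $h$, so the bound $\Mb^*\ge M$ applies to every branch.

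\subsubsection{What does Pauli blocking do to the mass?}

At order $\lambda^2$ the contact term gives $\lambda^2u_0k_F^3/6\pi^2$, which does not depend on $P$. Virtual emission of an atom with momentum $\bk$ costs the energy
\begin{equation}
\epsilon_\bk+\frac{(\bP-\bk)^2}{2\Mc}+\frac{\kappa^2}{2\bar m}-\frac{P^2}{2\Mb}=\frac{\kappa^2+|\bk-\alpha\bP|^2}{2\bar m}.
\label{Galilei}
\end{equation}
The second-order shift summed over all $\bk$ is therefore also independent of $P$. The sea removes the terms with $k<k_F$, and so raises the energy by
\begin{equation}
\Sigma_h(P)=\frac{2\pi\ell}{\bar m}\int_{k<k_F}\frac{d^3k}{(2\pi)^3}\,\frac{G_h(\bk-\alpha\bP)}{\kappa^2+|\bk-\alpha\bP|^2}.
\label{Sigma}
\end{equation}
Here $G_h$ is the expectation value of $G$ in the state $h$. With $\be_0=\hat{\bf z}$ and $\be_{\pm1}=(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$, the vertices above give
\begin{equation}
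G_h(\bp)=w\,p_z^2+\tfrac12(3-w)\,p_\perp^2,
\end{equation}
with the values of $w$ listed in Table~\ref{tab}.

Two derivatives of Eq.~(\ref{Sigma}) with respect to $P$ become $\alpha^2\partial^2/\partial k_z^2$ under the integral. By the divergence theorem,
\begin{equation}
\Sigma_h''(0)=\frac{\alpha^2\ell k_F^2}{\pi\bar m}\left\langle\hat k_z\frac{\partial}{\partial k_z}\frac{G_h(\bk)}{\kappa^2+k^2}\right\rangle
=\frac{\alpha^2\ell k_F^2}{\pi\bar m}\left\langle\frac{2wk_F\hat k_z^2}{\kappa^2+k_F^2}-\frac{2k_F\hat k_z^2G_h}{(\kappa^2+k_F^2)^2}\right\rangle,
\end{equation}
where the average is over directions on the Fermi surface. Using $\langle\hat k_z^2\rangle=1/3$, $\langle\hat k_z^4\rangle=1/5$, $\langle\hat k_z^2\hat k_\perp^2\rangle=2/15$ and $\Mb\alpha^2/\bar m=m/\Mc$, we arrive at
\begin{equation}
\boxed{\;\frac{\Mb}{\Mb^*}=1+\frac{2}{3\pi}\frac{m}{\Mc}\,k_F\ell\;x\,S(x)+O\big((k_Fa)^2\big),\qquad S(x)=w-\frac{3+2w}{5}\,x.\;}
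\label{main}
\end{equation}

\begin{table}[h]
\caption{The branches in the limit (\ref{limit}). The last column holds for every $0<x<1$.}
\label{tab}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
 & $h$ & $w$ & $S(x)$ & mass\\
\hline
trimeron & $0$ & $3$ & $3-9x/5$ & $\Mb^*<\Mb$\\
trimeron & $\pm1$ & $0$ & $-3x/5$ & $\Mb^*>\Mb$\\
tetrameron & $0$ & $0$ & $-3x/5$ & $\Mb^*>\Mb$\\
tetrameron & $\pm1$ & $3/2$ & $3/2-6x/5$ & $\Mb^*<\Mb$\\
pentameron & $0$ & $1$ & $1-x$ & $\Mb^*<\Mb$\\
\hline
\end{tabular}
\end{table}

Each of the three quasiparticles thus has a branch which violates Eq.~(\ref{conj}). Averaging $1/\Mb^*$ over polarisations does not rescue the conjecture, since the average of $S$ is $1-x>0$ in all three cases. Nor does restricting it to the lowest branch at each momentum, since the pentameron has only one.

The sign has a simple origin. Seen from the cluster, the blocked states fill a ball centred at $-\alpha\bP$. An $s$-wave orbital has its largest weight at zero momentum, so displacing the ball lowers the cost of blocking and the mass increases. A $p$-wave orbital has a node there, and displacing the ball towards a lobe raises the cost. The boost argument cannot exclude this, because one cannot boost the bound atoms without boosting the identical atoms of the sea.

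\subsubsection{Can particle-hole pairs restore the bound?}

The Fermi sea is gapless, so we should check that soft pairs do not spoil Eq.~(\ref{Sigma}) in a large system. We set $m=k_F=1$, fix all parameters of $\hat H_{\rm eff}$ except $\lambda$, and let $V\to\infty$ first. Let $\Omega$ be the bare cluster with momentum $\bP$ and polarisation $h$ on top of $|FS\rangle$. Put $E_h(P)=E_1+P^2/2\Mb+\Sigma_h(P)$, where the constant $E_1$ is given below. We will prove the following.

{\em There is a constant $C$ such that, for all small $\lambda>0$, all $P\le k_F$ and all large enough $V$: i) the groundstate energy of $\hat H_{\rm eff}$, over all momenta and particle numbers, differs from $E_h(0)$ by at most $C\lambda^3$; ii) there is a state $\Psi$ of momentum $\bP$ with}
\begin{equation}
\|\Psi-\Omega\|\le C\lambda,\qquad\|(\hat H_{\rm eff}-E_h(P))\Psi\|\le C\lambda^3 .
\label{quasi}
\end{equation}

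By Eq.~(\ref{quasi}), the spectral function of the cluster is concentrated at $E_h(P)$ on the scale $\lambda^3$. The excess of $E_h(P)-E_h(0)$ over $P^2/2\Mb$ is of order $\lambda^2P^2$, so it is resolved for all $P\gg\lambda^{1/2}$. In the proof, $C$ denotes constants independent of $V$ and $\lambda$, and $o(1)$ denotes terms which vanish as $V\to\infty$.

We first show that $\hat W[\phi]$ and $\hat Y[y]$ are bounded uniformly in $V$, for any smooth $\phi$ and $y$ of compact support. Let $\hat{\bf R}$ be the position conjugate to $\hat\bK$ and define
\[
\hat a^\dagger(f)=V^{-1/2}\sum_\bk f(\bk)e^{-i\bk\cdot\hat{\bf R}}\hat a^\dagger_\bk .
\]
By the anticommutation relations its norm is $(V^{-1}\sum|f|^2)^{1/2}$. Divide $\bK$-space into unit cubes with centres $\bK_j$ and projectors $\Pi_j$. On cube $j$, only $\bk$ in a ball of fixed radius around $\alpha\bK_j$ contribute. Let $f_\br(\bk)$ equal $e^{i\bk\cdot\br}$ in that ball and zero outside. In terms of Fourier transforms,
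\begin{align}
\hat W[\phi]\Pi_j&=\int d^3r\,\tilde\phi(\br)\,\hat a^\dagger(f_\br)\,e^{-i\alpha\hat\bK\cdot\br}\,\Pi_j,\nonumber\\
\hat Y[y]\Pi_j&=\int d^3r\,d^3r'\,\tilde y(\br,\br')\,\hat a^\dagger(f_\br)\hat a(f_{\br'})\,e^{-i\alpha\hat\bK\cdot(\br-\br')}\,\Pi_j .
\label{Fourier}
\end{align}
Since $\tilde\phi$ and $\tilde y$ are integrable, these operators are bounded uniformly in $j$ and $V$. Their final momenta lie within a fixed distance of $(1-\alpha)\bK_j$ and $\bK_j$ respectively, so each range is orthogonal to all but a fixed number of the others. The sums over $j$ are therefore bounded too. The same argument applies to $\hat U$ on the core.

Next we remove the conversion term by a Schrieffer--Wolff transformation \cite{SW}. Let $\psi=2\bar m\phi/(\kappa^2+p^2)$ and $\hat A=\hat W[\psi]-\hat W[\psi]^\dagger$. Equation~(\ref{Galilei}) gives the exact identity $[\hat H_0,\hat A]=\hat W[\phi]+\hat W[\phi]^\dagger$. All the nested commutators are then bounded, and in operator norm
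\begin{equation}
e^{\lambda\hat A}\hat H_{\rm eff}e^{-\lambda\hat A}=\hat H_0+\lambda^2\hat U+\tfrac12\lambda^2\big[\hat A,\hat W[\phi]+\hat W[\phi]^\dagger\big]+O(\lambda^3).
\end{equation}
The displayed terms do not mix cluster and core, and the core block is at least $\epsilon_F-C\lambda^2$. In the cluster block the commutator is $-\hat W[\psi]^\dagger\hat W[\phi]-{\rm h.c.}$ Moving the creation operators to the left, this block becomes
\begin{equation}
\hat H_0-\lambda^2e_0+\lambda^2\hat Y[y]+o(1),\qquad
y(\bp,\bp')=u(\bp,\bp')+\tfrac12\big[\psi(\bp'')^\dagger\phi(\bp)+\phi(\bp'')^\dagger\psi(\bp)\big].
\end{equation}
Here $\bp''=\alpha\bp+(1-\alpha)\bp'$, and $e_0=\int\psi^\dagger\phi\,d^3p/(2\pi)^3$ is a scalar. The kernel $y$ is smooth and has compact support.

The average of $\hat Y\equiv\hat Y[y]$ over $|FS\rangle$ tends to a smooth matrix function $\sigma(\bK)$. At $\bK=\bP$ its eigenvalues are given by $\lambda^2\sigma_h=\lambda^2u_0/6\pi^2+\Sigma_h(P)$, and $\sigma(0)$ is a scalar. This identifies $E_1=\lambda^2(u_0/6\pi^2-e_0)$.

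To obtain ii), write $\hat Y\Omega=\sigma_h\Omega+\xi+o(1)$, where $\xi$ contains exactly one particle-hole pair, and let $\zeta=(\hat H_0-P^2/2\Mb-i\lambda^2)^{-1}\xi$. At fixed hole momentum, the energy of the pair plus the recoil is an isotropic quadratic function of the particle momentum, which runs over a bounded set. In 3D its density of states is bounded. Hence, for large $V$,
\[
\|\zeta\|^2\le C\int\frac{dE}{E^2+\lambda^4}\le \frac{C}{\lambda^2} .
\]
Direct substitution gives
\begin{equation}
\big(\hat H_0+\lambda^2\hat Y-P^2/2\Mb-\lambda^2\sigma_h\big)(\Omega-\lambda^2\zeta)=-\lambda^4(i+\hat Y-\sigma_h)\zeta+o(1),
\end{equation}
whose norm is at most $C\lambda^3$. So $\Psi=e^{-\lambda\hat A}(\Omega-\lambda^2\zeta)$ satisfies Eq.~(\ref{quasi}). At $P=0$ this also gives the upper bound in i).

For the lower bound, take any normalised $\Phi$ in the cluster block and let ${\cal E}=\langle\hat H_0\rangle\ge0$. Let $\Pi_0$ project on the cube centred at $\bK=0$. Since $\langle\hat K^2\rangle\le2\Mb{\cal E}$, replacing $\Phi$ by $\Pi_0\Phi$ changes $\langle\hat Y\rangle$ by at most $C\sqrt{\cal E}$. We then normal order Eq.~(\ref{Fourier}) with respect to $|FS\rangle$. The contraction is $\sigma(\hat\bK)+o(1)$, whose expectation value is $\sigma(0)+O(\sqrt{\cal E})+o(1)$.

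Every other term has an operator $\hat c$, annihilating particles or holes, which acts directly on the bra or the ket. Split its modes at $\omega_\bk=\lambda^2$, using the operator norm below this energy and the Cauchy--Schwarz inequality above it:
\begin{equation}
\|\hat c\,\Phi\|\le\Big(\frac1V\sum_{\omega_\bk<\lambda^2}|f_\br|^2\Big)^{1/2}+\Big(\frac{\cal E}{V}\sum_{\omega_\bk\ge\lambda^2}\frac{|f_\br|^2}{\omega_\bk}\Big)^{1/2}\le C\Big(\lambda+\sqrt{{\cal E}\ln(1/\lambda)}\Big).
\end{equation}
The projector and the phase in Eq.~(\ref{Fourier}) commute with $\hat H_0$ and do not affect this estimate. Therefore
\begin{equation}
\langle\hat H_0+\lambda^2\hat Y\rangle\ge\lambda^2\sigma(0)-C\lambda^3+{\cal E}-C\lambda^2\sqrt{{\cal E}\ln(1/\lambda)} .
\end{equation}
The sum of the last two terms is at least $-C\lambda^4\ln(1/\lambda)$, whatever the value of ${\cal E}$. This proves i).

In this argument $P$ goes to zero more slowly than $\lambda$. Ordinary perturbation theory for the coefficient of $P^2$ gives the same leading term, and also the size of the next one. Odd orders in $\lambda$ vanish. At order $\lambda^4$ the only term with a gapless denominator is
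\begin{equation}
-\lambda^4\int_{q<k_F<k}\frac{d^3k\,d^3q}{(2\pi)^6}\,\frac{\langle y^\dagger y\rangle}{\Delta-\bP\cdot\bQ/\Mb},\qquad
\bQ=\bk-\bq,\quad\Delta=\epsilon_\bk-\epsilon_\bq+\frac{Q^2}{2\Mb}.
\label{second}
\end{equation}
The most singular part of its $P^2$ coefficient is $\int Q^2/\Delta^3$. The density of pairs with momentum $\bQ$ and energy $\omega$ is at most $C\omega/Q$. Integrating over $\omega$ leaves $\int d^3Q/Q$, which converges at small $Q$. The next term in the mass is thus of order $(k_Fa)^2$, as written in Eq.~(\ref{main}).

\subsubsection{Does the zero-range Hamiltonian give the same answer directly?}

Effective masses are commonly computed from a truncated wave function of momentum $\bP$ \cite{LanLobo}. For the trimeron we can do this analytically, without using $\hat H_{\rm eff}$ or any information about larger clusters. We take the bare trimer part of the ansatz of \cite{MPH} at finite momentum, in infinite volume:
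\begin{equation}
|\Psi\rangle=\sum_{k,k'>k_F}\varphi_{\bk,\bk'}\,\hat d^\dagger_{\bP-\bk-\bk'}\hat a^\dagger_\bk\hat a^\dagger_{\bk'}|FS\rangle .
\label{ansatz}
\end{equation}

{\em In the limit (\ref{limit}), the lowest energy of the Hamiltonian (\ref{H}) among the states (\ref{ansatz}) with $h=0$ or $\pm1$ has, at $P=0$, the curvature given by Eq.~(\ref{main}), with a remainder $O((k_Fa)^{3/2})$. The ratio $\ell/a$ is given by Eq.~(\ref{ell}) and has a finite, strictly positive limit. In particular the longitudinal mass is smaller than $M+2m$.}

We again use $a=2m_r=1$ and put $\beta=1-\theta^2=1/2\bar m$. In terms of $\bp=\bk-\alpha\bP$, the blocked region is the ball $\B$ of radius $k_F$ centred at $-\alpha\bP$. Write the energy, up to a constant, as $P^2/2\Mb-1-\eta$, and define
\begin{equation}
D=p^2+p'^2+2\theta\,\bp\cdot\bp'+1+\eta,\qquad t_\eta(p)=2\pi^2\Big(\sqrt{1+\eta+\beta p^2}-1\Big).
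\end{equation}
Varying $\varphi$ gives $\varphi=[f(\bp)-f(\bp')]/D$, with $f(\bp)=-(g_0/V)\sum_{\bk'}\varphi_{\bk,\bk'}$. Substituting back and removing the cutoff, we find that $f$ is a zero mode of the quadratic form
\begin{equation}
q^\B_\eta[f]=q_\eta[f]+\int d^3p\,|f(\bp)|^2\int_\B\frac{d^3p'}{D},\qquad
q_\eta[f]=\int t_\eta|f|^2+\iint\frac{f^*(\bp)f(\bp')}{D},
\end{equation}
on the functions which vanish in $\B$ and have $\int t_\eta|f|^2<\infty$. Its derivative with respect to $\eta$ is $\frac12\iint|f(\bp)-f(\bp')|^2/D^2>0$, with both integrals taken outside $\B$. The lowest level for a given $h$ is thus the value of $\eta$ at which the form is nonnegative and has a zero mode.

We begin with the vacuum form $q_\eta$, for which this happens at $\eta_0=\beta\kappa^2$. We use two published results. First, $\eta_0\to0$ as $m/M$ decreases to the trimer threshold \cite{KM}. Second, for $m/M<13.607$ the top of the spectrum of the scale-invariant kernel
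\begin{equation}
-\Big[2\pi^2\sqrt{\beta pp'}\,(p^2+p'^2+2\theta\,\bp\cdot\bp')\Big]^{-1}
\label{scale}
\end{equation}
is strictly below one \cite{Efimov,CDFMT}.

The operator ${\cal K}=-t_\eta^{-1/2}D^{-1}t_\eta^{-1/2}$ differs from the restriction of (\ref{scale}) to $p,p'>1$ by a Hilbert--Schmidt kernel. Indeed $t_\eta^{-1/2}\le C/p$ at small $p$, while the relative difference of the two kernels at large momenta is $O(1/p+1/p')$. These bounds and dominated convergence also show that ${\cal K}$ is norm continuous in $\theta$ and $\eta\ge0$. The top of its spectrum, which equals one at $\eta_0$, is therefore an isolated eigenvalue up to and including the threshold.

To find its multiplicity we use partial waves, as in \cite{CDFMT}:
\begin{equation}
\frac1D=\sum_L(-1)^L(2L+1)P_L(\hat\bp\cdot\hat\bp')\int_0^\infty d\tau\,e^{-\tau(p^2+p'^2+1+\eta)}\,i_L(2\theta\tau pp').
\end{equation}
The modified spherical Bessel functions $i_L$ have nonnegative Taylor coefficients, so ${\cal K}\le0$ for even $L$. For odd $L$ the radial kernel of ${\cal K}$ is positive and strictly decreasing in $L$. By the Perron--Frobenius theorem the zero modes are exactly $f_h=(\be_h\cdot\hat\bp)F(p)$, with $F>0$.

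We write $t=t_{\eta_0}$ and $\|f\|_t^2=\int t|f|^2$, and normalise $\|f_h\|_t=1$. By continuity, $t^{1/2}f_h$ converges in $L^2$ at the threshold, and there is a $\gamma>0$, uniform near the threshold, such that
\begin{equation}
q_{\eta_0}[v]\ge\gamma\|v\|_t^2\quad\mbox{whenever}\quad\int t\,f_h^*v=0\ \mbox{ for all }h.
\label{gap}
\end{equation}

The function $tf_h=-\int d^3p'f_h(\bp')/D$ is odd. By the Cauchy--Schwarz inequality its derivatives are uniformly bounded near $\bp=0$. Since $t=\pi^2\beta(\kappa^2+p^2)+O(k_F^4)$ for $p\le2k_F$, we have there
\begin{equation}
f_h={\cal A}\,\frac{\be_h\cdot\bp}{\kappa^2+p^2}+O(k_F),\qquad
{\cal A}=\frac{2\theta}{3\pi^2\beta}\int\frac{pF(p)\,d^3p}{(1+\eta_0+p^2)^2}.
\label{small}
\end{equation}
Likewise $|f_h|\le C/p$ for all $p\le1$, so $f_h$ itself converges in $L^2$. It follows that ${\cal A}$ and ${\cal N}\equiv\partial_\eta q_\eta[f_h]|_{\eta_0}$ have finite, strictly positive limits. So does
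\begin{equation}
\ell=\frac{2\pi^4{\cal A}^2}{3{\cal N}} .
\label{ell}
\end{equation}
This is the length introduced earlier: the momentum distribution of the outer atom is $\pi^2|f_h|^2/{\cal N}$ at small $p$, which reproduces Eq.~(\ref{tail}).

We now add the Fermi sea. Put $\eta=\eta_0+k_F^3z$ and $P=k_Fs$, with $|s|\le1$ and $z$ in a large fixed interval. Split $f_h=f_{\rm in}+f_{\rm out}$ into its parts inside and outside $\B$. Equation~(\ref{small}) gives
\begin{equation}
\int|f_{\rm in}|=O(k_F^2),\qquad\int|f_{\rm in}|^2=O(k_F),\qquad\int t|f_{\rm in}|^2={\cal N}\,\Sigma_h(P)+O(k_F^5),
\label{inside}
\end{equation}
where $\Sigma_h$ is exactly the integral (\ref{Sigma}).

Any admissible function in the sector $h$ is a multiple of $f_{\rm out}$ plus a function $v$ which vanishes in $\B$ and obeys the condition in Eq.~(\ref{gap}). The difference $q^\B_\eta-q_{\eta_0}$ is a bounded form on $L^2$, of norm $O(k_F^3)$. Also $\|v\|_2\le C\|v\|_t/k_F$, because $t\ge k_F^2/C$ at fixed $x$. We claim that
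\begin{align}
q^\B_\eta[f_{\rm out}]&={\cal N}\big[k_F^3(z+c_1)+\Sigma_h(P)\big]+O(k_F^4),\label{e1}\\
|q^\B_\eta(v,f_{\rm out})|&\le Ck_F^2\|v\|_t,\label{e2}\\
q^\B_\eta[v]&\ge(\gamma-Ck_F)\|v\|_t^2,\label{e3}
\end{align}
where $c_1=(4\pi/3{\cal N})\int|f_h|^2/(1+\eta_0+p^2)$ does not depend on $P$.

For Eq.~(\ref{e1}), note that $q_{\eta_0}[f_{\rm out}]=q_{\eta_0}[f_{\rm in}]$ because $f_h$ is a zero mode. By Eq.~(\ref{inside}) this equals ${\cal N}\Sigma_h+O(k_F^4)$. The change of $\eta$ adds $k_F^3z[{\cal N}+O(k_F)]$, and the integral over $\B$ in $q_\eta^\B$ adds $k_F^3[{\cal N}c_1+O(k_F)]$. For Eq.~(\ref{e2}), the disjoint supports of $v$ and $f_{\rm in}$ give $q_{\eta_0}(v,f_{\rm out})=-\iint v^*f_{\rm in}/D=O(k_F^2)\|v\|_t$, and the difference of the two forms adds $O(k_F^3)\|v\|_2$. Equation~(\ref{e3}) follows from Eq.~(\ref{gap}) and the same bound on that difference.

To reach the curvature we need to control derivatives as well. We return to the variable $\bk$ and use the norm $\int_{k>k_F}t(k)|f|^2d^3k$, so that the Hilbert space does not depend on $z$ or $s$. This norm is uniformly equivalent to $\|\cdot\|_t$, and $f_{\rm out}$ has norm $1+O(k_F)$ in it. Let $\nu(z,s)$ be the lowest eigenvalue of $q^\B_\eta$ in the sector $h$. By Eqs.~(\ref{e1}) and (\ref{e3}) it is simple and separated from the rest of the spectrum by a uniform gap. Completing the square in $\|v\|_t$ with Eq.~(\ref{e2}) gives
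\begin{equation}
\nu(z,s)={\cal N}\big[k_F^3(z+c_1)+\Sigma_h(k_Fs)\big]+R(z,s),\qquad R=O(k_F^4).
\end{equation}

Every derivative of $t_\eta(|\bk-\alpha\bP|)$ with respect to $z$ and $s$ is bounded by a constant times $t(k)$, and every derivative of $1/D$ by a constant times $1/D$. Hence all derivatives of the form are bounded uniformly in $k_F$. Because of the gap the same holds for $\nu$, and so for $R$. The Landau--Kolmogorov interpolation inequality then gives
\[
\|R\|_{C^2}\le C\|R\|_{C^0}^{7/8}\|R\|_{C^{16}}^{1/8}=O(k_F^{7/2}).
\]
By the implicit function theorem, the solution of $\nu=0$ is $z=-c_1-\Sigma_h(k_Fs)/k_F^3+O(k_F^{1/2})$, and this expansion may be differentiated twice in $s$. The curvature of the energy at $P=0$ is therefore $1/\Mb+\Sigma_h''(0)+O(k_F^{3/2})$, which completes the proof.

\subsubsection{Where does the conjecture survive?}

If we fix the mass ratio and then let $k_F\to0$, any cluster becomes a point particle with some $s$-wave scattering length $a_{\rm b}$ for the gas atoms. Equation~(\ref{second}) reduces to the known result for a weakly coupled impurity, $\Mb/\Mb^*\simeq1-c\,(k_Fa_{\rm b})^2$, with $c>0$ depending only on $m/\Mb$ \cite{TC13}. So Eq.~(\ref{conj}) does hold at low enough density whenever $a_{\rm b}\ne0$.

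However, the range of densities for which it holds shrinks to zero at each threshold. For $k_F\ll\kappa\ll1/a$ the two contributions combine into
\begin{equation}
\frac{\Mb}{\Mb^*}-1\simeq\frac{2w}{3\pi}\frac{m}{\Mc}\frac{\ell k_F^3}{\kappa^2}-c\,(k_Fa_{\rm b})^2 .
\end{equation}
The branches with $w>0$ become lighter than the bare cluster once
\begin{equation}
k_F\gtrsim\frac{3\pi c}{2w}\frac{\Mc}{m}\frac{(\kappa a_{\rm b})^2}{\ell}.
\end{equation}
Since $\kappa^2$ is linear in the distance of $m/M$ from the threshold \cite{KM,BP}, so is this boundary.

\subsection{Some open problems}

\subsubsection{How large can the effect be?}

We can estimate $\ell$ for the tetramer from published data. The pole of the $p$-wave amplitude obeys $\kappa^2=\kappa_0^2(1+\ell\kappa_0+\dots)$, with $\kappa_0^2$ linear in the distance from threshold. In units of the dimer binding energy, Bazak and Petrov \cite{BP} fitted the coefficients $0.011$ and $0.014$ to the first and $3/2$ powers of that distance. This corresponds roughly to $\ell\approx5a$. At $x=5/8$, Eq.~(\ref{main}) then makes the transverse tetrameron lighter by a fraction of about $0.2\,k_Fa$. The regime $k_F\ell\sim1$, where the effect could be larger, is beyond our expansion. It may be relevant to $^{53}$Cr--$^6$Li, whose mass ratio $8.80$ is very close to the tetramer threshold.

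\subsubsection{Is the dimeron always heavier than the dimer?}

For an $s$-wave bound state, $G$ in Eq.~(\ref{Sigma}) is replaced by a constant and the surface term has the opposite sign. Pauli blocking and the leading particle-hole term then both increase the mass. The inequality $\Mb^*\ge M+m$ may therefore still hold for the wide resonance dimeron. Our results show that a proof would have to use the structure of the dimer, since the inequality does not hold for composite impurities in general.

\begin{thebibliography}{99}
\bibitem{Chevy} F. Chevy, Phys. Rev. A {\bf 74}, 063628 (2006).
\bibitem{LRGS} C. Lobo, A. Recati, S. Giorgini and S. Stringari, Phys. Rev. Lett. {\bf 97}, 200403 (2006).
\bibitem{PS} N. Prokof'ev and B. Svistunov, Phys. Rev. B {\bf 77}, 020408(R) (2008).
\bibitem{CGL} R. Combescot, S. Giraud and X. Leyronas, EPL {\bf 88}, 60007 (2009).
\bibitem{MPH} C. J. M. Mathy, M. M. Parish and D. A. Huse, Phys. Rev. Lett. {\bf 106}, 166404 (2011).
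\bibitem{LanLobo} Z. Lan and C. Lobo, {\em A single impurity in an ideal atomic Fermi gas: current understanding and some open problems}, arXiv:1404.3220.
\bibitem{TC12} C. Trefzger and Y. Castin, Phys. Rev. A {\bf 85}, 053612 (2012).
\bibitem{LP} J. Levinsen and D. S. Petrov, Eur. Phys. J. D {\bf 65}, 67 (2011).
\bibitem{pwave} J. Levinsen, P. Massignan, F. Chevy and C. Lobo, Phys. Rev. Lett. {\bf 109}, 075302 (2012).
\bibitem{moving} J. Hennebichler {\em et al.}, {\em The moving Fermi polaron}, arXiv:2606.21567.
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. {\bf 7}, 123 (1966).
\bibitem{KM} O. I. Kartavtsev and A. V. Malykh, J. Phys. B {\bf 40}, 1429 (2007).
\bibitem{Blume} D. Blume, Phys. Rev. Lett. {\bf 109}, 230404 (2012).
\bibitem{BP} B. Bazak and D. S. Petrov, Phys. Rev. Lett. {\bf 118}, 083002 (2017).
\bibitem{Halo} C. A. Bertulani, H.-W. Hammer and U. van Kolck, Nucl. Phys. A {\bf 712}, 37 (2002); P. F. Bedaque, H.-W. Hammer and U. van Kolck, Phys. Lett. B {\bf 569}, 159 (2003).
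\bibitem{GR} V. Gurarie and L. Radzihovsky, Ann. Phys. {\bf 322}, 2 (2007). For the scattering of an atom on a shallow $p$-wave dimer in vacuum, see M. Jona-Lasinio, L. Pricoupenko and Y. Castin, Phys. Rev. A {\bf 77}, 043611 (2008).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).
\bibitem{Efimov} V. Efimov, Nucl. Phys. A {\bf 210}, 157 (1973).
\bibitem{CDFMT} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli and A. Teta, Rev. Math. Phys. {\bf 24}, 1250017 (2012).
\bibitem{TC13} C. Trefzger and Y. Castin, EPL {\bf 104}, 50005 (2013).
\end{thebibliography}

\end{document}
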